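\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\mad}{mad}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\emph{Proof.} }{\hfill$\Diamond$\medskip}

\title{Edge-coloring with $\Delta$ colors in quasilinear time\\ when the maximum average degree is $\Delta-o(\Delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph $G$ with $m$ edges and maximum degree $\Delta$ is $\Delta$-edge-colorable whenever its maximum average degree satisfies $\mad(G)\le\Delta-600\sqrt{\Delta}\log\Delta$. For every fixed $c>1$ and sufficiently large $\Delta\ge c\mad(G)$, we find the coloring in expected time $O(m\log\mad(G))$. For $c>3/2$ the same bound is achieved deterministically. The previous quasilinear algorithms, due to Kowalik~\cite{kowalik}, require $c=2$ and take randomized time $O(m\mad(G)^3\log n)$ or deterministic time $O(m\mad(G)^7\log n)$. Even the existence of the coloring was, to our knowledge, known only for $c>4/3$. The statement is false for $c=1$.
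\end{abstract}

\section{Introduction}

The complexity of edge-coloring has been studied for sixty years, and the last three have brought rapid progress. A \emph{$k$-edge-coloring} of a graph $G$ is a partition of its edges into $k$ matchings, and the \emph{chromatic index} $\chi'(G)$ is the least $k$ for which one exists. If $G$ is simple and has maximum degree $\Delta$, then $\chi'(G)\in\{\Delta,\Delta+1\}$ by Vizing's theorem~\cite{vizing64}. Deciding between the two values is NP-complete~\cite{holyer}.

Unless stated otherwise, our graphs are simple, have no isolated vertices, and have $\Delta\ge2$. We write $n$ and $m$ for the numbers of vertices and edges. Logarithms are binary.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
\toprule
Colors & Graph class & Time & Reference\\
\midrule
$\Delta+1$ & general & $O(m\log\Delta)$ $*$ & Assadi et al.~\cite{abb-rand}\\
$\Delta+1$ & general & $m\,2^{O(\sqrt{\log\Delta})}\log n$ & Assadi et al.~\cite{abb-det}\\
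$\chi'(G)$ & bounded treewidth & $O(n)$ & Zhou et al.~\cite{znn}\\
$\Delta$ & bipartite & $O(m\log\Delta)$ & Cole et al.~\cite{cos}\\
$\Delta$ & planar, $\Delta\ge9$ & $O(n)$ & Cole and Kowalik~\cite{ck}\\
$\Delta$ & $\Delta\ge2\mad(G)$ & $O(m\mad(G)^3\log n)$ $*$ & Kowalik~\cite{kowalik}\\
$\Delta$ & $\Delta\ge2\mad(G)$ & $O(m\mad(G)^7\log n)$ & Kowalik~\cite{kowalik}\\
$\Delta$ & $\Delta\ge\max\{2\mad(G),9\}$ & $O(m\log\mad(G))$ & \textbf{This work}\\
$\Delta$ & $\Delta\ge c\mad(G)$, $c>3/2$ & $O(m\log\mad(G))$ & \textbf{This work}\\
$\Delta$ & $\Delta\ge c\mad(G)$, $c>1$ & $O(m\log\mad(G))$ $*$ & \textbf{This work}\\
\bottomrule
\end{tabular}
\caption{Fast edge-coloring algorithms. A star marks a randomized one. In the last two rows $c$ is fixed and $\Delta$ is at least a constant depending on $c$.}
\end{table}

\subsection{General graphs}

When $\Delta+1$ colors are allowed, the problem is now nearly settled. Assadi, Behnezhad, Bhattacharya, Costa, Solomon and Zhang gave a randomized algorithm with running time $O(m\log\Delta)$~\cite{abb-rand}, and then a deterministic one with running time $m\,2^{O(\sqrt{\log\Delta})}\log n$~\cite{abb-det}. These algorithms may use the extra color even when $\chi'(G)=\Delta$.

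\subsection{Special graph classes}

Optimal colorings can be found quickly in several classes. Bipartite graphs need only $\Delta$ colors by K\H{o}nig's theorem, and Cole, Ost and Schirra~\cite{cos} color them in time $O(m\log\Delta)$. Linear time is known for bounded treewidth (Zhou, Nakano and Nishizeki~\cite{znn}) and for planar graphs with $\Delta\ge9$ (Cole and Kowalik~\cite{ck}, improving on Chrobak and Nishizeki~\cite{cn}).

\subsection{Maximum average degree and our result}

The \emph{maximum average degree} $\mad(G)$ is the maximum of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. Kowalik~\cite{kowalik} proved that if $\Delta\ge2\mad(G)$, then a $\Delta$-edge-coloring can be found in randomized time $O(m\mad(G)^3\log n)$ and in deterministic time $O(m\mad(G)^7\log n)$. He asked whether the factor 2 can be lowered.

Any answer is limited by what is known about the existence of the coloring. A graph is \emph{critical} if it needs $\Delta+1$ colors while all its proper subgraphs are $\Delta$-edge-colorable. Vizing~\cite{vizing68} conjectured that critical graphs have average degree greater than $\Delta-1$. This would make $\mad(G)\le\Delta-1$ sufficient for $\chi'(G)=\Delta$. The conjecture is open (see~\cite{cmsw}). The lower bounds proved so far include roughly $\frac12\Delta$ by Sanders and Zhao~\cite{sz}, roughly $\frac23\Delta$ by Woodall~\cite{woodall}, and $\frac34\Delta-8$ by Cao and Chen~\cite{cc}. Cao and Chen also reach $(1-\eps)\Delta$ for critical graphs whose maximum and \emph{minimum} degrees are large in terms of $\eps$. That does not give a condition on $\mad(G)$, because a critical subgraph of $G$ may have vertices of very small degree. Thus the best sufficient condition we know of is $\mad(G)\le\frac34\Delta-O(1)$, with no restriction on the running time.

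We raise this threshold to $\Delta-o(\Delta)$, and we also remove the polynomial dependence on $\mad(G)$ from the running time.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $m$ edges and maximum degree $\Delta$.
\begin{enumerate}
\item If $\mad(G)\le\Delta-600\sqrt\Delta\log\Delta$, then $\chi'(G)=\Delta$, and a randomized algorithm finds a $\Delta$-edge-coloring in expected time $O(m\log\mad(G)+m/\eps)$, where $\eps=1-\mad(G)/\Delta$.
\item If $\mad(G)<2\lfloor\Delta/3\rfloor$, then a deterministic algorithm finds a $\Delta$-edge-coloring in time $O(m\log\mad(G)+m/\eps)$, where $\eps=1-\mad(G)/(2\lfloor\Delta/3\rfloor)$.
\end{enumerate}
\end{theorem}

Neither algorithm needs to be given $\mad(G)$ or $\eps$.

\begin{corollary}\label{cor:main}
A $\Delta$-edge-coloring of $G$ can be found in time $O(m\log\mad(G))$
\begin{enumerate}[(a)]
\item in expectation, if $\Delta\ge c\mad(G)$ for a fixed $c>1$ and $\Delta$ is large enough in terms of $c$;
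\item deterministically, if in addition $c>3/2$;
\item deterministically, if $\Delta\ge2\mad(G)$ and $\Delta\ge9$.
\end{enumerate}
\end{corollary}

Part (a) answers Kowalik's question with the best possible range of constants: for even $\Delta$ the clique $K_{\Delta+1}$ has $\mad=\Delta$ and needs $\Delta+1$ colors. Part (c) improves both running times of~\cite{kowalik} for all $\Delta\ge9$, and it gives linear time when $\mad(G)$ is bounded. For $\Delta\le8$ the deterministic bound of~\cite{kowalik} is $O(m\log n)$, so this time now suffices whenever $\Delta\ge2\mad(G)$.

Two limitations should be noted. We have not optimized the constant 600, and as stated the first part of Theorem~\ref{thm:main} applies only when $\Delta>10^8$. Also, the theorem shows that a critical graph \emph{contains a subgraph} of average degree $\Delta-o(\Delta)$. It does not bound the average degree of the critical graph itself, which is the subject of Vizing's conjecture.

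\subsection{Outline of our approach}

The earlier results on $\mad(G)$ extend a coloring one edge at a time, using adjacency lemmas. We instead split $G$ into subgraphs that are easy to color optimally and whose maximum degrees add up to exactly $\Delta$. Sparsity enters through an orientation in which all indegrees are about $\mad(G)/2$ or less. In such an orientation a vertex of degree $\Delta$ has more outgoing than incoming edges.

If the indegrees are at most $\Delta/3$, the subgraphs are pseudoforests of maximum degree 3, together with at most two matchings. Splitting an oriented graph into pseudoforests of bounded degree by K\H{o}nig's theorem is an idea we take from Wdowinski~\cite{wdowinski}. When 3 divides $\Delta$, the existence of the coloring in this range follows directly from his work. Here we add the other residues and the fast implementation.

The main new step concerns indegrees just below $\Delta/2$. In this case the subgraphs are bipartite. Take $O(\log\Delta)$ random cuts, numbered $0,1,\dots,r$, and give every edge to the first cut that it crosses. The resulting graphs are bipartite, but their degrees fluctuate, so their maximum degrees add up to more than $\Delta$. To correct this, the $i$-th graph borrows edges that cross both cut $0$ and cut $i$. A random set of such edges inherits the surplus of outgoing edges. In a bipartite graph, this surplus lets us meet prescribed degrees \emph{exactly} (Lemma~\ref{lem:trim}). We can therefore choose the degrees of the graphs $1,\dots,r$ so that the remaining edges have the right maximum degree. These edges all cross cut $0$, so they form a bipartite graph too.

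The closest precedent we know is the proof by Ferber and Jain~\cite{fj} that regular spectral expanders of even order and large degree have 1-factorizations. They also use random cuts, the Local Lemma and K\H{o}nig's theorem, but they rely on regularity and on the eigenvalue bound to make the pieces regular. In our proof the orientation plays that role.

\subsection{Organization and conventions}

Section~\ref{sec:orient} computes the orientation. Sections~\ref{sec:pseudo} and~\ref{sec:bip} give the two decompositions. Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}, and Section~\ref{sec:concl} lists open problems.

In an oriented graph $H$ we denote the degree, indegree and outdegree of $v$ by $d_H(v)$, $d^-_H(v)$ and $d^+_H(v)$, and we drop the subscript for $G$. We identify an edge set with the subgraph it forms. We work on a RAM with words of $O(\log n)$ bits, which in the randomized case can draw a uniform integer from a range of polynomial size in constant time. The following result is used throughout.

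\begin{theorem}[Cole, Ost and Schirra~\cite{cos}]\label{thm:cos}
A bipartite multigraph with $m$ edges and maximum degree at most $D$ can be $D$-edge-colored deterministically in time $O(m\log(2D))$.
\end{theorem}

\section{Orientations with small indegrees}\label{sec:orient}

Hakimi~\cite{hakimi} showed that, for an integer $a$, a graph has an orientation with all indegrees at most $a$ if and only if $\mad(G)\le2a$. When the inequality has some slack, the orientation can be found quickly. We use the push--relabel method of Goldberg and Tarjan~\cite{gt}. The analysis rests on the growth argument behind Kowalik's approximation scheme for orientations~\cite{kowalik06}. We include the proof because we need a bound with no factor of $\log n$, as well as control over the outdegrees.

\begin{lemma}\label{lem:orient}
Let $a\ge1$ be an integer, let $0<\eps<1$, and suppose that $\mad(G)\le2(1-\eps)a$. Given an orientation of $G$ with outdegrees $d_0^+(v)$, one can find in time $O(m+m\Delta/(\eps a))$ an orientation in which every vertex $v$ satisfies
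\[d^-(v)\le a\qquad\text{and}\qquad d^+(v)\le\max\{d_0^+(v),\,d(v)-a\}.\]
\end{lemma}

\begin{proof}
Each vertex $v$ has a level $\ell(v)$, initially 0, and a pointer to the start of its list of incident edges. While some vertex $v$ has $d^-(v)>a$, we perform one of the following steps.
\begin{itemize}
\item If the pointer of $v$ is at an edge $uv$, we advance the pointer. If that edge enters $v$ and $\ell(u)=\ell(v)-1$, we also reverse it.
\item If the pointer is past the end of the list, we increase $\ell(v)$ by one and reset the pointer.
\end{itemize}
With a list of the vertices of indegree above $a$, a step takes constant time.

The indegree of a vertex drops only when it exceeds $a$. This gives the claimed bound on the outdegrees. It also shows that $d^-(v)\ge a$ whenever $\ell(v)\ge1$.

We next check the invariant that $\ell(u)\ge\ell(v)-1$ for every arc $u\to v$. Reversals clearly preserve it. Right after the pointer of $v$ passes an edge $uv$, either this edge leaves $v$ or $\ell(u)\ge\ell(v)$. This stays true until $\ell(v)$ changes, because levels never decrease and $u$ reverses an arc $v\to u$ only when $\ell(u)>\ell(v)$. So at the moment when $\ell(v)$ is about to increase, every arc $u\to v$ has $\ell(u)\ge\ell(v)$, and the invariant is preserved.

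Fix any moment of the execution and let $S_j=\{v:\ell(v)\ge j\}$. For $j\ge1$, every arc with its head in $S_j$ has both ends in $S_{j-1}$. Therefore
\[a|S_j|\le|E(G[S_{j-1}])|\le(1-\eps)a|S_{j-1}|.\]
Also $a|S_1|\le m$. It follows that $\sum_v\ell(v)=\sum_{j\ge1}|S_j|\le m/(\eps a)$. The number of steps made so far is at most $\sum_v(d(v)+1)(\ell(v)+1)=O(m+m\Delta/(\eps a))$. In particular the process stops, and then all indegrees are at most $a$.
\end{proof}

\section{Decomposition into pseudoforests}\label{sec:pseudo}

In this section we color graphs that come with an orientation of indegree at most $\Delta/3$. The first lemma is an algorithmic special case of the decomposition in~\cite{wdowinski}.

\begin{lemma}\label{lem:split}
Let $t\ge1$, and let $H$ be an oriented graph with indegrees at most $t$ and outdegrees at most $2t$. In time $O(|E(H)|\log(2t))$ its arcs can be partitioned into $t$ classes, each with indegrees at most 1 and outdegrees at most 2.
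\end{lemma}

\begin{proof}
Replace each vertex $v$ by three copies. The first copy takes the arcs entering $v$. The other two share the arcs leaving $v$, taking at most $t$ each. Every arc now joins a copy of the first kind to one of the other kind, so the new graph is bipartite, and its maximum degree is at most $t$. The color classes given by Theorem~\ref{thm:cos} are as required.
\end{proof}

\begin{lemma}\label{lem:pseudo}
Let $F$ be an oriented graph with indegrees at most 1 and outdegrees at most 2. In linear time one can find a 3-edge-coloring of $F$, and also a matching of $F$ that covers every vertex of outdegree 2.
\end{lemma}

\begin{proof}
Each component of $F$ is either an out-tree or a directed cycle with out-trees rooted at its vertices.

To color $F$, first color each cycle with at most three colors. Then visit the vertices of the trees, parents before children. At a vertex $v$, give the uncolored outgoing arcs distinct colors that do not yet appear at $v$. This is possible because $d_F(v)\le3$. It creates no conflict at the children, since none of their edges was colored before.

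To find the matching, delete one arc from each cycle. We obtain a forest of out-trees in which every vertex with $d^+_F(v)=2$ still has a child. Visit the vertices again, parents before children. If the current vertex is unmatched and has a child, match it to that child, which is still unmatched.
\end{proof}

\begin{theorem}\label{thm:det}
Given an orientation of $G$ with all indegrees at most $t=\lfloor\Delta/3\rfloor$, one can find a $\Delta$-edge-coloring of $G$ deterministically in time $O(m\log\Delta)$.
\end{theorem}

\begin{proof}
We first reduce the maximum degree to $3t$. Suppose that the current graph has maximum degree $D>3t$, and let $W$ be the set of its vertices of degree $D$. Each of them has outdegree at least $D-t\ge2t$. Select exactly $2t$ arcs leaving each vertex of $W$, and apply Lemma~\ref{lem:split} to the selected arcs. By counting, each vertex of $W$ has outdegree exactly 2 in each of the $t$ classes. Lemma~\ref{lem:pseudo}, applied to any one class, gives a matching that covers $W$. We assign a new color to this matching and delete it. After at most $\Delta-3t\le2$ such rounds we are left with a graph $H$ of maximum degree at most $3t$.

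The indegrees in $H$ are at most $t$, so $\mad(H)\le2t$. Reverse all arcs, apply Lemma~\ref{lem:orient} with $a=2t$ and $\eps=1/2$, and reverse all arcs again. This takes time $O(m)$ and yields an orientation with $d_H^+(v)\le2t$ and $d_H^-(v)\le\max\{t,d_H(v)-2t\}=t$ for all $v$. Split $H$ into $t$ classes by Lemma~\ref{lem:split}, and color each class with its own three colors by Lemma~\ref{lem:pseudo}. Altogether we use at most $(\Delta-3t)+3t=\Delta$ colors.
\end{proof}

Nothing so far requires $G$ to be simple. Hence every loopless multigraph with $\mad(G)\le2\lfloor\Delta/3\rfloor$ is $\Delta$-edge-colorable. For multigraphs this is tight up to an additive constant. Indeed, a triangle with edge multiplicities $k,k,1$ has $\Delta=2k$ and $\mad=(2\Delta+2)/3$, and it needs $\Delta+1$ colors (see Chen, Ma, Su and Wang~\cite{cmsw}). To go further we must therefore use simplicity.

\section{Decomposition into bipartite graphs}\label{sec:bip}

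We start with the lemma that turns approximate control of indegrees and outdegrees into exact control of degrees. It is a degree-constrained form of the Mendelsohn--Dulmage theorem~\cite{md}, and we give a direct proof that runs in linear time.

\begin{lemma}\label{lem:trim}
Let $R$ be an oriented bipartite graph, possibly with isolated vertices. Let $f,g\colon V(R)\to\mathbb Z$ satisfy
\[g(v)\le f(v),\qquad d_R^-(v)\le f(v),\qquad d_R^+(v)\ge g(v)\]
for every vertex $v$. In time $O(|V(R)|+|E(R)|)$ one can find $F\subseteq E(R)$ such that $g(v)\le d_F(v)\le f(v)$ for every $v$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sides of $R$. We maintain the invariant that $g(u)\le d_F(u)\le f(u)$ for all $u\in A$ and $d_F(v)\le f(v)$ for all $v\in B$. Initially $F$ consists of $\max\{g(u),0\}$ arcs leaving $u$, for each $u\in A$. The invariant holds on $A$ because $f\ge g$ and $f\ge0$. It holds on $B$ because $d_F(v)\le d^-_R(v)\le f(v)$.

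While some $v\in B$ has $d_F(v)<g(v)$, we do the following. Since $d_R^+(v)\ge g(v)$, there is an arc $v\to u$ outside $F$. We add it to $F$, after which $d_F(v)\le g(v)\le f(v)$. If now $d_F(u)=f(u)+1$, then $d_F(u)>d_R^-(u)$, so $F$ contains an arc leaving $u$. We remove one such arc from $F$. In either case the invariant holds again.

Each iteration adds an arc directed from $B$ to $A$, and such arcs are never removed. So there are at most $|E(R)|$ iterations, and at the end $F$ is as required. An iteration takes constant time if we keep a list of the vertices of $B$ with $d_F(v)<g(v)$, a list of the unused arcs leaving each vertex of $B$, and a list of the arcs of $F$ leaving each vertex of $A$.
\end{proof}

We need two probabilistic tools. The first is a standard consequence of Bernstein's inequality. If $Z$ is a sum of independent $\{0,1\}$-valued random variables, $\E Z\le M$ and $0<\lambda\le M$, then
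\begin{equation}\label{eq:chernoff}
\Pr(|Z-\E Z|>\lambda)\le2\exp\bigl(-\lambda^2/(3M)\bigr).
\end{equation}
The second is the constructive Local Lemma.

\begin{theorem}[Moser and Tardos~\cite{mt}]\label{thm:mt}
Consider $N$ events, each determined by a subset of a finite family of independent random variables. Suppose that each event shares variables with at most $K$ others and has probability at most $x(1-x)^K$, where $0<x<1$. Sample all variables and, as long as some event holds, resample the variables of one such event. Then the expected number of resamplings is at most $Nx/(1-x)$.
\end{theorem}

We can now prove the main technical result.

\begin{theorem}\label{thm:bip}
Let $G$ be a simple graph of maximum degree $\Delta\ge2^{20}$, and put
\[r=\lceil5\log\Delta\rceil,\qquad s=50r\lceil\sqrt\Delta\,\rceil.\]
Given an orientation of $G$ with all indegrees at most $(\Delta-s)/2$, one can partition the edges of $G$ into bipartite graphs $G_0,\dots,G_r$ with $\sum_{i=0}^r\Delta(G_i)\le\Delta$, in expected time $O(m\log\Delta)$.
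\end{theorem}

\begin{proof}
The assumption on the indegrees implies $s\le\Delta$. For $i=1,\dots,r$ define
\[p_i=2^{-(i+1)},\qquad q_i=\frac14\Bigl(p_i+\frac1{2r}\Bigr),\qquad\lambda_i=\frac{q_is}4.\]
These numbers satisfy
\begin{equation}\label{eq:param}
\sum_{i=1}^rp_i<\frac12,\qquad\sum_{i=1}^rq_i<\frac14,\qquad p_i+q_i\le5q_i,\qquad q_i\ge\frac1{8r},\qquad\lambda_i\ge1.
\end{equation}

Every vertex $v$ draws a uniformly random vector $b(v)=(b_0(v),\dots,b_r(v))\in\{0,1\}^{r+1}$. Every edge $e$ draws an index $j(e)\in\{0,\dots,r\}$, which equals $i$ with probability $4q_i$ for $i\ge1$, and equals 0 otherwise. All these choices are independent. We say that an edge $uv$ \emph{crosses cut $i$} if $b_i(u)\ne b_i(v)$. For $i=1,\dots,r$ let
\begin{itemize}
\item $P_i$ be the set of edges that cross cut $i$ and none of the cuts $0,\dots,i-1$;
\item $R_i$ be the set of edges $e$ with $j(e)=i$ that cross both cut $0$ and cut $i$.
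\end{itemize}
These $2r$ sets are pairwise disjoint. A fixed edge lies in $P_i$ with probability $p_i$, and in $R_i$ with probability $q_i$. For a vertex $v$ put
\[X_i(v)=d_{P_i}(v)+d^-_{R_i}(v),\qquad Y_i(v)=d_{P_i}(v)+d^+_{R_i}(v),\]
so that
\[\E X_i(v)=p_id(v)+q_id^-(v),\qquad\E Y_i(v)=p_id(v)+q_id^+(v).\]
Call $v$ \emph{bad} if some edge at $v$ crosses no cut, or if for some $i$ one of $X_i(v)$ and $Y_i(v)$ differs from its expectation by more than $\lambda_i$.

\begin{claim}\label{cl:prob}
Each vertex is bad with probability at most $\Delta^{-4}$.
\end{claim}

\begin{claimproof}
Fix $v$ and condition on $b(v)$. The sets that contain an edge $uv$ are determined by the pair $(b(u)\oplus b(v),\,j(uv))$. Since $G$ is simple, these pairs are independent for different edges at $v$, and their distribution does not depend on $b(v)$. Thus each of $X_i(v)$ and $Y_i(v)$ is a sum of independent indicators, with expectation at most $(p_i+q_i)\Delta\le M_i:=5q_i\Delta$. We have $\lambda_i\le M_i$, and by~\eqref{eq:param},
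\[\frac{\lambda_i^2}{3M_i}=\frac{q_is^2}{240\Delta}\ge\frac{2500r^2\Delta}{1920r\Delta}>r.\]
By~\eqref{eq:chernoff}, each of these $2r$ variables deviates by more than $\lambda_i$ with probability at most $2e^{-r}\le2\Delta^{-7}$. The probability that some edge at $v$ crosses no cut is at most $\Delta2^{-(r+1)}\le\frac12\Delta^{-4}$. The claim follows because $4r\Delta^{-7}\le\frac12\Delta^{-4}$.
\end{claimproof}

\begin{claim}\label{cl:find}
An outcome with no bad vertex can be found in expected time $O(m\log\Delta)$.
\end{claim}

\begin{claimproof}
Whether $v$ is bad depends only on the vectors of $v$ and its neighbors and on the indices of the edges at $v$. So this event shares variables only with the events of vertices at distance 1 or 2 from $v$, and there are at most $K=\Delta^2$ of them. For $x=2\Delta^{-4}$ we have $x(1-x)^K\ge x(1-2\Delta^{-2})\ge\Delta^{-4}$. By Claim~\ref{cl:prob} and Theorem~\ref{thm:mt}, the expected number of resamplings is $O(n\Delta^{-4})$.

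All the numbers involved are rationals of $O(\log\Delta)$ bits, so a vertex $v$ can be tested in time $O(d(v)r)$. The first sampling and the list of bad vertices thus cost $O(mr)$. After a resampling we retest at most $\Delta^2+1$ vertices and update the list, in time $O(\Delta^3r)$. The expected total is $O(mr+nr)=O(m\log\Delta)$.
\end{claimproof}

From now on we fix an outcome with no bad vertex. For $i=1,\dots,r$ define
\[T_i=\Bigl(p_i+\frac{q_i}2\Bigr)\Delta,\qquad D_i=\lfloor T_i\rfloor,\qquad h_i(v)=\bigl\lfloor(p_i+q_i)(\Delta-d(v))\bigr\rfloor.\]
The graph $G_i$ will have maximum degree at most $D_i$, and $h_i(v)$ is the amount by which the degree of $v$ in $G_i$ may fall short of $D_i$. By~\eqref{eq:param},
\begin{equation}\label{eq:shares}
\sum_{i=1}^rh_i(v)\le\Delta-d(v)\qquad\text{for every vertex }v.
\end{equation}

\begin{claim}\label{cl:exact}
For each $i=1,\dots,r$ one can find, in time $O(n+|R_i|)$, a set $F_i\subseteq R_i$ such that the graph $G_i=P_i\cup F_i$ satisfies
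\[D_i-h_i(v)\le d_{G_i}(v)\le D_i\qquad\text{for every vertex }v.\]
\end{claim}

\begin{claimproof}
Since $v$ is not bad and $d^-(v)\le(\Delta-s)/2$,
\[X_i(v)\le p_i\Delta+q_i\frac{\Delta-s}2+\lambda_i=T_i-\lambda_i.\]
As $X_i(v)$ is an integer, we get $X_i(v)\le D_i$. In the other direction,
\begin{align*}
Y_i(v)+h_i(v)&\ge p_id(v)+q_id^+(v)-\lambda_i+(p_i+q_i)(\Delta-d(v))-1\\
&=p_i\Delta+q_i(\Delta-d^-(v))-\lambda_i-1\\
&\ge p_i\Delta+q_i\frac{\Delta+s}2-\lambda_i-1\;=\;T_i+\lambda_i-1\;\ge\;D_i.
\end{align*}
Put $f(v)=D_i-d_{P_i}(v)$ and $g(v)=f(v)-h_i(v)$. Then $g(v)\le f(v)$, and the two inequalities above say that $d^-_{R_i}(v)\le f(v)$ and $d^+_{R_i}(v)\ge g(v)$. The graph $(V(G),R_i)$ is bipartite, so Lemma~\ref{lem:trim} provides $F_i$.
\end{claimproof}

Let $G_0$ consist of all edges that are in none of $G_1,\dots,G_r$. For $i\ge1$, every edge of $G_i$ crosses cut $i$, so $G_i$ is bipartite. Every edge of $G$ crosses some cut, so an edge that does not cross cut 0 belongs to some $P_i$. Hence every edge of $G_0$ crosses cut 0, and $G_0$ is bipartite as well. Finally, by Claim~\ref{cl:exact} and~\eqref{eq:shares}, every vertex $v$ satisfies
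\[d_{G_0}(v)\le d(v)-\sum_{i=1}^r\bigl(D_i-h_i(v)\bigr)\le\Delta-\sum_{i=1}^rD_i.\]
Together with $\Delta(G_i)\le D_i$ for $i\ge1$, this gives $\sum_{i=0}^r\Delta(G_i)\le\Delta$. The work done after Claim~\ref{cl:find} takes time $O((m+n)r)=O(m\log\Delta)$.
\end{proof}

\section{The main algorithm}\label{sec:main}

One more tool is needed to replace $\log\Delta$ by $\log\mad(G)$. The \emph{degeneracy} of $G$ is the least $k$ for which the vertices can be ordered so that each has at most $k$ earlier neighbors. It is at most $\mad(G)$, and it can be computed in linear time together with such an order. The next lemma originates in the work of Zhou, Nakano and Nishizeki~\cite{znn}. A proof of this form of it is given in~\cite[Section 4]{kowalik}.

\begin{lemma}[\cite{znn,kowalik}]\label{lem:znn}
Let $G$ have degeneracy $k$, and let $c$ be an integer with $k\le c\le\Delta$. In linear time the edges of $G$ can be partitioned into graphs $H_1,\dots,H_z$ such that $c\le\Delta(H_i)<2c$ for all $i$ and $\sum_i\Delta(H_i)=\Delta$.
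\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the degeneracy $k$ of $G$. Note that $\mad(G)\ge4/3$ because $\Delta\ge2$, so $\log\mad(G)$ is bounded below by a positive constant.

Suppose first that $\Delta\ge3k$. Orient every edge towards its later end in the degeneracy order, and apply Lemma~\ref{lem:znn} with $c=3k$. Each $H_i$ has indegrees at most $k\le\lfloor\Delta(H_i)/3\rfloor$. Theorem~\ref{thm:det} colors it with $\Delta(H_i)$ colors in time $O(|E(H_i)|\log(6k))$. With disjoint palettes we obtain a $\Delta$-edge-coloring of $G$ in deterministic time $O(m\log\mad(G))$, which suffices for both parts.

We may now assume that $\Delta<3k\le3\mad(G)$, and hence $\log\Delta=O(\log\mad(G))$.

For the first part, the assumption gives $\sqrt\Delta>600\log\Delta$, which forces $\Delta>2^{20}$. Take $r$ and $s$ as in Theorem~\ref{thm:bip}. In this range of $\Delta$ we have
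\[s+1\le300\sqrt\Delta\log\Delta\le\frac{\Delta-\mad(G)}2=\frac{\eps\Delta}2.\]
Let $a=\lfloor(\Delta-s)/2\rfloor$. Then $2a\ge\Delta-s-1\ge(1-\eps/2)\Delta$. It follows that $a\ge\Delta/4$ and
\[\mad(G)=(1-\eps)\Delta\le(1-\eps/2)^2\Delta\le2(1-\eps/2)a.\]
Lemma~\ref{lem:orient}, started from any orientation, finds one with indegrees at most $a$ in time $O(m/\eps)$. Theorem~\ref{thm:bip} then splits $G$ into bipartite graphs $G_0,\dots,G_r$ in expected time $O(m\log\Delta)$. We color them by Theorem~\ref{thm:cos} with disjoint palettes, in total time $O(m\log\Delta)$. The number of colors used is $\sum_i\Delta(G_i)\le\Delta$.

For the second part, let $a=\lfloor\Delta/3\rfloor$. Then $\mad(G)=2(1-\eps)a$, and $a\ge1$ implies $\Delta\le5a$. Lemma~\ref{lem:orient} finds an orientation with indegrees at most $a$ in time $O(m/\eps)$, and Theorem~\ref{thm:det} completes the proof.
\end{proof}

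\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (a) we have $\Delta-\mad(G)\ge(1-1/c)\Delta$, which exceeds $600\sqrt\Delta\log\Delta$ for large $\Delta$. So the first part of Theorem~\ref{thm:main} applies with $\eps\ge1-1/c$.

For (b) and (c) let $t=\lfloor\Delta/3\rfloor$, so that $\mad(G)/(2t)\le(3t+2)/(2ct)$. If $c>3/2$, the right-hand side is bounded away from 1 for large $t$. If $c=2$ and $t\ge3$, it is at most $11/12$. In both cases the second part of Theorem~\ref{thm:main} applies with $\eps=\Omega(1)$.
\end{proof}

The term $m/\eps$ comes only from finding the orientation, which is a maximum flow problem in a network of size $O(m)$. Solving it with the algorithm of Chen et al.~\cite{flow} gives expected time $m^{1+o(1)}$ throughout the range of the first part of Theorem~\ref{thm:main}, even when $\eps$ is as small as $\Theta(\log\Delta/\sqrt\Delta)$.

\section{Conclusion and further research}\label{sec:concl}

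A gap of order $\sqrt\Delta\log\Delta$ between $\mad(G)$ and $\Delta$ is enough for $\Delta$ colors. A gap of $\Omega(\Delta)$ is enough, for large $\Delta$, to find the coloring within the time bound known for bipartite graphs. Several questions remain.
\begin{enumerate}
\item How small can the gap be? Vizing's conjecture predicts that 1 suffices. Our proof needs the surplus of outgoing edges to exceed the fluctuations of a random cut at every vertex, so it does not go below $\sqrt\Delta$.
\item Is there a deterministic quasilinear algorithm for $1<c\le3/2$? The only randomized step in our algorithm is Claim~\ref{cl:find}.
\item Does $\Delta\ge(1+o(1))k$ suffice for graphs of degeneracy $k$? Bruhn, Gellert and Lang~\cite{bgl} conjectured that $\Delta\ge k+\sqrt k$ suffices for graphs of treewidth $k$.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{abb-rand} S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, T.~Zhang. Vizing's theorem in near-linear time. arXiv:2410.05240.

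\bibitem{abb-det} S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, T.~Zhang. Vizing's theorem in deterministic almost-linear time. arXiv:2510.12619.

\bibitem{bgl} H.~Bruhn, L.~Gellert, R.~Lang. Chromatic index, treewidth and maximum degree. \emph{Electron. J. Combin.} 25, 2018.

\bibitem{cc} Y.~Cao, G.~Chen. On the average degree of edge chromatic critical graphs, I and II. \emph{J. Combin. Theory Ser. B}, 2021.

\bibitem{cmsw} G.~Chen, Y.~Ma, Y.~Su, S.~Wang. Average degrees of edge-$\Delta$-critical multigraphs. arXiv:2606.12271.

\bibitem{flow} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.

\bibitem{cn} M.~Chrobak, T.~Nishizeki. Improved edge-coloring algorithms for planar graphs. \emph{J. Algorithms} 11, 1990.

\bibitem{ck} R.~Cole, {\L}.~Kowalik. New linear-time algorithms for edge-coloring planar graphs. \emph{Algorithmica} 50, 2008.

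\bibitem{cos} R.~Cole, K.~Ost, S.~Schirra. Edge-coloring bipartite multigraphs in $O(E\log D)$ time. \emph{Combinatorica} 21, 2001.

\bibitem{fj} A.~Ferber, V.~Jain. 1-factorizations of pseudorandom graphs. arXiv:1803.10361.

\bibitem{gt} A.~V. Goldberg, R.~E. Tarjan. A new approach to the maximum-flow problem. \emph{J. ACM} 35, 1988.

\bibitem{hakimi} S.~L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279, 1965.

\bibitem{holyer} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J. Comput.} 10, 1981.

\bibitem{kowalik06} {\L}.~Kowalik. Approximation scheme for lowest outdegree orientation and graph density measures. ISAAC 2006.

\bibitem{kowalik} {\L}.~Kowalik. Edge-coloring sparse graphs with $\Delta$ colors in quasilinear time. arXiv:2401.13839.

\bibitem{md} N.~S. Mendelsohn, A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canad. J. Math.} 10, 1958.

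\bibitem{mt} R.~A. Moser, G.~Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{J. ACM} 57, 2010.

\bibitem{sz} D.~P. Sanders, Y.~Zhao. On the size of edge chromatic critical graphs. \emph{J. Combin. Theory Ser. B} 86, 2002.

\bibitem{vizing64} V.~G. Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskret. Analiz} 3, 1964.

\bibitem{vizing68} V.~G. Vizing. Some unsolved problems in graph theory. \emph{Uspekhi Mat. Nauk} 23, 1968.

\bibitem{wdowinski} R.~Wdowinski. Orientation-based edge-colorings and linear arboricity of multigraphs. arXiv:2108.11816.

\bibitem{woodall} D.~R. Woodall. The average degree of an edge-chromatic critical graph II. \emph{J. Graph Theory} 56, 2007.

\bibitem{znn} X.~Zhou, S.~Nakano, T.~Nishizeki. Edge-coloring partial $k$-trees. \emph{J. Algorithms} 21, 1996.

\end{thebibliography}

\end{document}
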